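\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calL}{\mathcal L}
\newcommand{\calJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\defi}[1]{\textsf{#1}}

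\title{Specialization of cylinders and applications to Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the existence of a cylinder, that is, of an open subset \(Z\times\A^1\), behaves under degeneration. We prove that it passes from the generic fiber to the special fiber of a \(\Q\)-Gorenstein family whenever the special fiber is terminal and has nef anticanonical class. This holds in every dimension, in equal and in mixed characteristic, and it fails for canonical singularities. It is the analogue for cylinders of Matsusaka's theorem on ruled varieties.

As an application, we extend the known existence results for cylinders in smooth complex Fano threefolds to terminal Gorenstein singularities and to positive characteristic. We also constrain the cylinders that a prime Fano threefold of genus \(7\) can contain, but we do not decide whether a general such threefold contains one.
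\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be a normal projective variety over a field \(k\). A \defi{cylinder} in \(X\) is a nonempty open subset isomorphic to \(Z\times\A^1\), and \(X\) is \defi{cylindrical} if it contains one. Cylinders govern additive group actions on affine cones~\cite{KPZ}, and their existence is a finer property than ruledness. Every smooth complex rational surface is cylindrical, but some del Pezzo surfaces with Du Val singularities are not~\cite{CPW}. Among rational prime Fano threefolds, those of genus \(9\), \(10\) and \(12\) are cylindrical~\cite{CPPZ,Virin}, while the general one of genus \(7\) is expected not to be~\cite[Conjecture 3.13]{CPPZ},~\cite{AFMY}.

In this paper we ask whether cylindricity is preserved under specialization. For the neighboring birational properties the answer is known. Ruledness specializes in any characteristic, by a theorem of Matsusaka~\cite{Matsusaka}. In smooth families in characteristic \(0\), so do stable rationality and rationality, by work of Nicaise and Shinder~\cite{NS} and of Kontsevich and Tschinkel~\cite{KT} (see~\cite{dFF} for threefolds). For cylinders, Dubouloz and Kishimoto compared the general closed fibers of a family with its generic fiber~\cite{DK}.

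Cylindricity is not a birational invariant, so the birational theorems do not produce a cylinder in a special fiber. The curves of a cylinder may break in the limit, and the limiting ruling could acquire new base points. We show that this does not happen in a family of terminal Fano varieties.

\begin{thm}[Follows from Theorem~\ref{thm:precise}]\label{thm:main}
Let \(R\) be an excellent discrete valuation ring with fraction field \(K\) and perfect residue field \(k\), and let \(\calX\to\Spec R\) be a \(\Q\)-Gorenstein family. Assume that the special fiber \(X_0\) is terminal and that \(-K_{X_0}\) is nef. If \(\calX_K\) contains a cylinder over \(K\), then \(X_0\) contains a cylinder over \(k\).
\end{thm}

\begin{remark}
There is no restriction on the dimension, the Picard rank, or the characteristics of \(K\) and \(k\), and the cylinder need not be compatible with a polarization. The statement is false if ``terminal'' is replaced by ``canonical'' (Example~\ref{ex:canonical}).
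\end{remark}

\begin{cor}\label{cor:closed}
Let \(\calX\to B\) be a \(\Q\)-Gorenstein family over a complex variety, whose fibers are terminal with nef anticanonical class. Then the set of \(b\in B(\C)\) such that \(\calX_b\) is cylindrical is a countable union of closed subsets.
\end{cor}

We obtain the ruling of \(X_0\) as in the standard proof of Matsusaka's theorem, from Abhyankar's analysis of valuations on regular surfaces (see~\cite[Sections IV.1 and VI.1]{Kollar}). The new step is an upper bound for the discrepancies of the horizontal divisors of this ruling.

\subsection{Applications to Fano threefolds}
Smooth complex Fano threefolds form \(105\) deformation families, and in \(88\) of them the general member is rational. Alves da Silva, Figueroa, Moraga and Y\'a\~nez recently proved that the smooth members of \(87\) of these are cylindrical~\cite[Theorem 1.9]{AFMY}. The remaining one consists of the prime Fano threefolds of genus \(7\). Their constructions, like Virin's in genus \(9\) and \(10\)~\cite{Virin}, concern smooth threefolds over \(\C\). Theorem~\ref{thm:main} relaxes each of these two restrictions.

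\begin{thm}\label{thm:threefolds}
Let \(X\) be either a complex Fano threefold with terminal Gorenstein singularities, or a smooth Fano threefold over an algebraically closed field of positive characteristic. If a smoothing of \(X\), respectively a lift of \(X\) to characteristic \(0\), belongs to one of the \(87\) families above, then \(X\) is cylindrical. In particular, \(X\) is cylindrical whenever \((-K_X)^3>24\).
\end{thm}

The numerical bound is sharp. A smooth complex cubic threefold has \((-K_X)^3=24\), and it contains no cylinder because it is irrational~\cite{CG}.

For genus \(7\), the strongest result we know of is that a general member is not of cluster type~\cite[Theorem 1.7]{AFMY}. \emph{We do not settle whether a general member is cylindrical.} We reduce the expected negative answer, for a very general member, to finding a single example, and we prove two constraints on any cylinder.

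\begin{thm}\label{thm:genus7}\hfill
\begin{enumerate}
\item\label{part:dichotomy} If some terminal Fano threefold over an algebraically closed field is a \(\Q\)-Gorenstein specialization of a smooth prime Fano threefold of genus \(7\) in characteristic \(0\) and contains no cylinder, then a very general complex prime Fano threefold of genus \(7\) contains no cylinder.
\end{enumerate}
Now let \(U\simeq Z\times\A^1\) be a cylinder in a smooth complex prime Fano threefold \(X\) of genus \(7\), and let \(\Gamma\) be the curve whose Jacobian is the intermediate Jacobian of \(X\).
\begin{enumerate}\setcounter{enumi}{1}
\item\label{part:IJ} Some component of \(X\setminus U\) is birational to \(\Gamma\times\PP^1\) and lies over a curve \(B\) on a model of \(Z\), with \(\Gamma\to B\) of degree at least \(2\). If \(X\) is very general, then \(B\) is rational and this degree is at least \(5\).
\item\label{part:center} The image in \(X\) of the section \(Z\times\{\infty\}\) is contained in a line, or in a smooth conic with nontrivial normal bundle.
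\end{enumerate}
\end{thm}

\subsection{Outline}
In Section~\ref{sec:rulings}, we express cylindricity in terms of valuations. In Section~\ref{sec:specialization}, we prove the specialization theorem and deduce Corollary~\ref{cor:closed}, Theorem~\ref{thm:threefolds} and Theorem~\ref{thm:genus7}\eqref{part:dichotomy}. Section~\ref{sec:genus7} is independent of Section~\ref{sec:specialization} and proves the rest of Theorem~\ref{thm:genus7}. Section~\ref{sec:context} discusses the hypotheses of Theorem~\ref{thm:main}.

\section{Notation and Conventions}\label{sec:notation}

A variety over a field \(k\) is a geometrically integral separated \(k\)-scheme of finite type. In a cylinder \(Z\times\A^1\) we always take \(Z\) to be affine, and we shrink it freely.

A \defi{\(\Q\)-Gorenstein family} is a flat projective morphism \(\calX\to B\) whose fibers are geometrically normal varieties of some dimension \(n\), such that for some \(r\geq1\) the line bundle \((\Omega^n_{\calX/B})^{\otimes r}\) on the smooth locus extends to a line bundle \(\calL\) on \(\calX\). This notion is stable under base change. By normality, \(\calL\) restricts to \(\OO(rK_{\calX_b})\) on each fiber.

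Let \(X\) be a normal variety over a perfect field with \(K_X\) \(\Q\)-Cartier. For a prime divisor \(\xi\) over \(X\), we write \(a(\xi,X)\) for its discrepancy. We say that \(X\) is \defi{terminal} if \(a(\xi,X)>0\) whenever \(\xi\) is not a divisor on \(X\). Smooth varieties are terminal in every characteristic. The log discrepancy of \(v=c\cdot\ord_\xi\) is \(A(v)=c(1+a(\xi,X))\). If \(v\) is centered at a smooth closed point \(p\) of an \(n\)-fold, we put
\[
\fa_N=\{f\in\OO_{X,p}: v(f)\geq N\},\qquad
\vol(v)=\lim_{N\to\infty}\frac{n!}{N^n}\operatorname{length}(\OO_{X,p}/\fa_N).
\]

\section{Rulings and cylinders}\label{sec:rulings}

Suppose that \(k(X)=F(t)\) for a subfield \(F\supset k\) and a transcendental element \(t\). Each closed point of \(\PP^1_F\) defines a prime divisor over \(X\), and we call these divisors \defi{horizontal}. The other prime divisors over \(X\) are \defi{vertical}; their valuations are nontrivial on \(F\). If the ruling comes from a cylinder, then every closed point of \(\A^1_F=\Spec F[t]\) is a divisor on \(X\). The converse also holds.

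\begin{lemma}\label{lem:criterion}
Let \(X\) be a normal variety with \(k(X)=F(t)\). If every closed point of \(\A^1_F\) is a divisor on \(X\), then \(X\) contains a cylinder.
\end{lemma}
\begin{proof}
Choose an affine variety \(Z\) with function field \(F\), and let \(\varphi\colon Z\times\A^1\dashrightarrow X\) be the induced birational map. By hypothesis, the local ring at any point of the generic fiber \(\A^1_F\) is a local ring of \(X\). So the open set on which \(\varphi\) is defined and is a local isomorphism contains \(\A^1_F\). Its complement does not dominate \(Z\), and is empty after shrinking \(Z\). A birational local isomorphism of varieties is an open immersion.
\end{proof}

\begin{lemma}\label{lem:fields}
Let \(X\) be a variety over \(k\), and let \(\Omega\supset k\) be algebraically closed. Then \(X_\Omega\) is cylindrical if and only if \(X_{k'}\) is cylindrical for some finite extension \(k'/k\).
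\end{lemma}
\begin{proof}
An open immersion \(Z\times\A^1\to X_\Omega\) spreads out over a finitely generated \(k\)-subalgebra of \(\Omega\). Restrict it to a general closed point. The converse is clear.
\end{proof}

\section{Specialization of cylinders}\label{sec:specialization}

The precise form of our main result makes no assumption on the singularities of the special fiber beyond those in Section~\ref{sec:notation}.

\begin{thm}\label{thm:precise}
Let \(R\) be an excellent discrete valuation ring with fraction field \(K\) and perfect residue field \(k\). Let \(\calX\to\Spec R\) be a \(\Q\)-Gorenstein family with special fiber \(X_0\). Assume that \(K_{X_0}\) has nonpositive degree on every rational curve in \((X_0)_{\bar k}\), and that \(\calX_K\) contains a cylinder. Then we can write \(k(X_0)=F_0(u)\) in such a way that
\[
a(\xi,X_0)\leq0\qquad\text{for every closed point }\xi\in\Spec F_0[u].
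\]
In particular, if \(X_0\) is terminal, then it contains a cylinder.
\end{thm}

In Section~\ref{sec:limit} we construct \(F_0\) and \(u\), and in Section~\ref{sec:proof} we bound the discrepancies. Throughout, \(\pi\) is a uniformizer of \(R\), \(n\) is the dimension of the fibers, and \(U\simeq Z\times\A^1\) is a cylinder in \(\calX_K\). Put \(F=K(Z)\), so that the function field of \(\calX\) is \(F(t)\). Let \(w=\ord_{X_0}\). Since \(X_0\) is reduced, \(w(\pi)=1\). After multiplying \(t\) by a power of \(\pi\), we may assume that \(w(t)\geq0\).

\subsection{The limiting ruling}\label{sec:limit}
Let \(O\subset F\) be the valuation ring of \(w|_F\). It is a discrete valuation ring with uniformizer \(\pi\). Denote its residue field by \(\kappa\).

\begin{lemma}\label{lem:O}
The ring \(O\) is essentially of finite type over \(R\), and \(\trdeg_\kappa k(X_0)=1\).
\end{lemma}
\begin{proof}
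The transcendence degree of a residue field extension is at most that of the extension of valued fields. Hence \(\trdeg_k\kappa\leq n-1\) and \(\trdeg_\kappa k(X_0)\leq1\). The sum is \(n\), so both are equalities. Choose \(z_1,\dots,z_{n-1}\in O\) whose residues are algebraically independent over \(k\). Then \(O\) dominates the excellent discrete valuation ring \(R'=R[z_1,\dots,z_{n-1}]_{(\pi)}\), and \(F\) is finite over the fraction field of \(R'\). Thus \(O\) is a localization of the integral closure of \(R'\) in \(F\), which is finite over \(R'\).
\end{proof}

\begin{prop}\label{prop:surface}
There exist a regular surface \(S\), obtained from \(\PP^1_O\) by blowing up closed points, a component \(C\simeq\PP^1_{F_0}\) of its closed fiber with \(F_0/\kappa\) finite, and an \(F_0\)-rational point \(\infty\in C\), such that \(w=\ord_C\) and the following hold for every closed point \(\xi\in C\setminus\{\infty\}\).
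\begin{enumerate}
\item\label{part:smooth} The ring \(\OO_{S,\xi}\) is a local ring of a smooth \(R\)-scheme of relative dimension \(n\), and \(\OO_{S,\xi}/(\pi)=\OO_{C,\xi}\).
\item\label{part:heightone} The localization of \(\OO_{S,\xi}\) at any prime of height one is a local ring of \(\calX\).
\end{enumerate}
\end{prop}
\begin{proof}
Since \(w(t)\geq0\), the center of \(w\) on \(\PP^1_O\) is a point of \(\A^1_\kappa\). As long as the center is a closed point, blow it up. The residue field of \(w\) is transcendental over \(\kappa\), so this process terminates, by the theorem of Zariski and Abhyankar~\cite[Theorem 8.3.26]{Liu}. We obtain \(S\) and \(C\) with \(w=\ord_C\).

If no blow-up was needed, put \(F_0=\kappa\) and let \(\infty\) be the point where \(C\) meets the section \(t=\infty\). Otherwise \(C\) is the exceptional curve of the last blow-up, with center \(s\) say, and we let \(F_0\) be the residue field of \(s\). Since \(w(\pi)=1\), the element \(\pi\) is a regular parameter at \(s\). So the closed fiber is regular at \(s\), and its strict transform meets \(C\) in one \(F_0\)-rational point, which we call \(\infty\). In this case the section \(t=\infty\) is disjoint from \(C\).

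In both cases, a closed point \(\xi\neq\infty\) of \(C\) lies neither on another component of the closed fiber nor on the section \(t=\infty\). Hence \(\OO_{S,\xi}/(\pi)=\OO_{C,\xi}\). This ring is regular and essentially of finite type over the perfect field \(k\), so it is essentially smooth over \(k\). The ring \(\OO_{S,\xi}\) is flat over \(R\), and essentially of finite type by Lemma~\ref{lem:O}. This proves~\eqref{part:smooth}.

A prime of height one in \(\OO_{S,\xi}\) is either \((\pi)\) or a closed point of \(\A^1_F\). In the first case the localization is the local ring of \(\calX\) at the generic point of \(X_0\). In the second it is a local ring of \(U\). This proves~\eqref{part:heightone}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}\label{sec:proof}
Let \(u\) be a coordinate on \(C\) with its pole at \(\infty\), so that \(k(X_0)=F_0(u)\). Fix a closed point \(\xi\in C\setminus\{\infty\}\). By Proposition~\ref{prop:surface}\eqref{part:smooth}, the module \(\Omega^n_{\OO_{S,\xi}/R}\) is free of rank one. Let \(\eta\) be a generator. Its reduction \(\bar\eta\) modulo \(\pi\) generates \(\Omega^n_{\OO_{C,\xi}/k}\).

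Since \(\calX\) is projective over \(R\), a sequence of blow-ups of closed points \(g\colon T\to\Spec\OO_{S,\xi}\) resolves the birational map to \(\calX\) into a morphism \(f\colon T\to\calX\)~\cite[Theorem 9.2.7]{Liu}. Let \(r\) and \(\calL\) be as in Section~\ref{sec:notation}. Regard \(\eta^{\otimes r}\) as a rational section of \(f^*\calL\), and let \(N\) be its divisor on \(T\).

We first note that \(N\) is \(g\)-exceptional. Indeed, by Proposition~\ref{prop:surface}, the local ring of \(T\) at a nonexceptional prime divisor is a local ring of the smooth locus of \(\calX/R\), and \(\eta^{\otimes r}\) generates \(\calL\) there.

Next, let \(E\) be a \(g\)-exceptional curve. It is a projective line over a finitely generated extension of \(k\), and \(f(E)\subset X_0\). Spreading out \(f|_E\) and restricting to a closed point gives a morphism \(\PP^1_{\bar k}\to(X_0)_{\bar k}\) along which \(\calL\) has the same degree. Since \(\calL|_{X_0}=\OO(rK_{X_0})\), our hypothesis gives
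\begin{equation}\label{eq:antinef}
N\cdot E\leq0.
\end{equation}
Write \(N=N_+-N_-\), with \(N_\pm\) effective and without common components. The intersection form on exceptional curves is negative definite. So if \(N_-\neq0\), then \(N\cdot N_-=N_+\cdot N_--N_-^2>0\), contradicting~\eqref{eq:antinef}. Thus \(N\) is effective, that is, \(\eta^{\otimes r}\) is a regular section of \(f^*\calL\).

The strict transform of \(C\) in \(T\) is isomorphic to \(\Spec\OO_{C,\xi}\), and \(f\) maps its closed point to the center of \(\xi\) on \(X_0\). Let \(\sigma\) generate \(\OO(rK_{X_0})\) at this center. Restricting our regular section to the strict transform gives \(\bar\eta^{\otimes r}=h\sigma\) with \(0\neq h\in\OO_{C,\xi}\). Therefore
\[
a(\xi,X_0)=\frac1r\ord_\xi\left(\sigma/\bar\eta^{\otimes r}\right)=-\frac1r\ord_\xi(h)\leq0.
\]
If \(X_0\) is terminal, it follows that every such \(\xi\) is a divisor on \(X_0\), and Lemma~\ref{lem:criterion} gives a cylinder. \qed

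\subsection{Consequences for families}
In all the applications below we may take \(R\) complete, so that its integral closure in a finite extension of \(K\) is again a complete discrete valuation ring with perfect residue field. By Lemma~\ref{lem:fields}, Theorem~\ref{thm:main} then also holds with both fibers replaced by the geometric fibers.

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Descend the family to a family over a variety \(B'\) defined over a countable algebraically closed subfield of \(\C\). Let \(\Sigma\) be the set of scheme points of \(B'\) whose geometric fiber is cylindrical. It is countable. By Lemma~\ref{lem:fields}, \(\calX_b\) is cylindrical if and only if \(b\) maps to \(\Sigma\). Any specialization in \(B'\) is realized by a complete discrete valuation ring, so \(\Sigma\) is stable under specialization by Theorem~\ref{thm:main}. Hence \(\Sigma\) is the union of the closures of its points.
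\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
Every smooth member of the \(87\) families is rational~\cite{dFF,KT}, hence cylindrical by~\cite[Theorem 1.9]{AFMY}. By Lemma~\ref{lem:fields}, this holds over every algebraically closed field of characteristic \(0\). A smoothing or a lift of \(X\) is a \(\Q\)-Gorenstein family with \(r=1\), so Theorem~\ref{thm:main} gives the first assertion.

Every complex Fano threefold with terminal Gorenstein singularities has a smoothing, by Namikawa~\cite{Namikawa}. Every smooth Fano threefold over an algebraically closed field of positive characteristic lifts to the Witt vectors, by Kawakami and Tanaka~\cite{KawakamiTanaka}. The number \((-K)^3\) is constant in these families. The \(18\) excluded families are numbers 1.1--1.7, 1.11--1.13, 2.1--2.3, 2.5, 2.6, 2.8, 2.11 and 3.1, and all of them have \((-K)^3\leq24\)~\cite[Chapter 12]{IP}. This gives the second assertion.
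\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus7}\eqref{part:dichotomy}]
The smooth prime Fano threefolds of genus \(7\) are the smooth three-dimensional linear sections of the spinor tenfold (see~\cite{IM}), so they have an irreducible parameter space. By Corollary~\ref{cor:closed}, either the very general one is not cylindrical or all of them are cylindrical. In the second case, Lemma~\ref{lem:fields} and Theorem~\ref{thm:main} show that all their terminal Fano specializations are cylindrical.
\end{proof}

\section{Prime Fano threefolds of genus \texorpdfstring{\(7\)}{7}}\label{sec:genus7}

In this section \(X\subset\PP^8\) is a smooth complex prime Fano threefold of genus \(7\). Thus \(\Pic X\) is generated by the hyperplane class \(H=-K_X\), we have \(H^3=12\), and \(X\) is an intersection of quadrics containing no plane~\cite{IP}. Its intermediate Jacobian is the Jacobian of a curve \(\Gamma\) of genus \(7\), which is very general when \(X\) is~\cite{IM,Mukai}. We fix a cylinder \(U\simeq Z\times\A^1\) in \(X\), and let \(v\) be the valuation of the section \(Z\times\{\infty\}\).

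\subsection{Vertical divisors and the intermediate Jacobian}
We begin with a form of the standard observation that cylinders give pairs that are not log canonical (cf.~\cite[Section 2.1]{CPPZ}).

\begin{lemma}\label{lem:pencil}
There is a pencil in some \(|mH|\), without fixed components, whose general member \(D\) satisfies \(v(D)=m(A(v)+1)\). In particular, \(v\) is not a divisor on \(X\).
\end{lemma}
\begin{proof}
Take the pencil defined by a nonconstant function in \(\C(Z)\). After shrinking \(Z\), we have a morphism \(f\colon Z\times\PP^1\to X\) such that \(f^*D\) is supported on \(Z\times\{\infty\}\). For a fiber \(\ell=\{z\}\times\PP^1\), the ramification formula gives \(-2=-f^*H\cdot\ell+A(v)-1\). Hence \(v(D)=f^*D\cdot\ell=m(A(v)+1)\).
\end{proof}

Let \(D\) be a vertical prime divisor on \(X\). As in Section~\ref{sec:limit}, the restriction of \(\ord_D\) to \(\C(Z)\) is a multiple of the valuation of a curve \(B_D\) on some smooth projective model of \(Z\), and \(D\) is birational to \(\Gamma_D\times\PP^1\) for a finite cover \(\Gamma_D\) of the normalization of \(B_D\).

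\begin{lemma}\label{lem:injective}
Distinct vertical prime divisors on \(X\) lie over distinct curves \(B_D\).
\end{lemma}
\begin{proof}
Given two such divisors \(D\neq D'\), shrink \(Z\) so that both are disjoint from \(U\). Since \(\Pic X\) has rank one, some function \(h\) has divisor \(aD-a'D'\) with \(a,a'>0\). It is a unit on \(U\), so it lies in \(\C(Z)\). If \(B_D=B_{D'}\), then \(\ord_D h\) and \(\ord_{D'}h\) would have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus7}\eqref{part:IJ}]
Choose a smooth projective model \(\bar Z\) of \(Z\) on which every \(B_D\) is a curve. This is possible because only finitely many \(D\) are disjoint from \(U\). The surface \(\bar Z\) is rational, so \(X'=\bar Z\times\PP^1\) has trivial intermediate Jacobian. Among prime divisors birational to \(\Gamma\times\PP^1\), let \(N\) be the number that appear on \(X\) but not on \(X'\), and \(N'\) the number that appear on \(X'\) but not on \(X\).

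We count these divisors as in~\cite{LS}. Factor \(X'\dashrightarrow X\) into blow-ups and blow-downs with smooth centers~\cite{AKMW}. Blowing up a curve adds its Jacobian as a factor of the intermediate Jacobian, and the decomposition of a principally polarized abelian variety into indecomposable factors is unique~\cite{CG}. By the Torelli theorem, the signed number of centers isomorphic to \(\Gamma\) is therefore \(1\). This signed number is \(N-N'\).

Suppose that \(\Gamma_D\to B_D\) is birational for every \(D\) counted by \(N\). Then \(B_D\times\PP^1\subset X'\) is birational to \(\Gamma\times\PP^1\) and differs from \(D\) as a divisor over \(X\). By Lemma~\ref{lem:injective}, it does not appear on \(X\), and \(D\mapsto B_D\times\PP^1\) is injective. This gives \(N\leq N'\), a contradiction. So for some \(D\) the cover \(\Gamma=\Gamma_D\to B_D\) has degree at least \(2\). Such a divisor cannot meet \(U\).

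Finally, a very general curve of genus \(7\) has simple Jacobian and gonality \(5\), which gives the last statement.
\end{proof}

\subsection{A local inequality}
In this subsection \(v\) may be any divisorial valuation centered at a smooth closed point \(p\) of a complex threefold. Let \(w_1=v(\mathfrak m_p)\), and let \(w_2\) be the maximum of \(v(I_\gamma)\) over all smooth curve germs \(\gamma\) through \(p\). Then \(w_1\leq w_2\leq A(v)\). The next two lemmas together refine the \(4n^2\)-inequality~\cite{Corti}, in the spirit of~\cite{dFEM}.

\begin{lemma}\label{lem:volume}
We have \(A(v)^2\vol(v)\geq 4/w_1+4/w_2\).
\end{lemma}
\begin{proof}
Choose \'etale coordinates \(x,y,z\) with \(v(x)=w_1\) and \(v(y),v(z)\geq w_2\). Restricting \(v\) to \(\C(x,y,z)\) changes neither \(A(v)\) nor \(\vol(v)\). By maximality of \(w_2\), after possibly exchanging \(y\) and \(z\), we have \(v(y-\phi(x))\leq w_2\) for all polynomials \(\phi\). So the restriction \(v'\) of \(v\) to \(\C(x,y)\) has value at most \(w_2\) on every smooth plane curve germ.

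We use the valuative tree~\cite[Chapter 3]{FJ}. Let \(\alpha\) be the skewness of \(v'/w_1\), and put \(q=w_2/w_1\). The volume of \(v'/w_1\) is \(1/\alpha\). Its log discrepancy is \(2+\int_1^\alpha\mu\), where \(\mu\) is the multiplicity along the segment from the root to \(v'/w_1\), parametrized by skewness. We have \(\mu\geq1\) everywhere. Beyond skewness \(q\) we have \(\mu\geq2\), since a valuation of multiplicity one is dominated by a smooth curve. Hence the log discrepancy is at least \(\alpha(1+1/q)\), that is,
\begin{equation}\label{eq:plane}
A(v')\vol(v')\geq 1/w_1+1/w_2.
\end{equation}

Extend \(v\) to \(\overline{\C(x,y)}(z)\). It is residually transcendental over \(v'\), so it is a Gauss valuation in \(z-\theta\) for some \(\theta\in\overline{\C(x,y)}\)~\cite{APZ}. Put \(\lambda=v(z-\theta)\). Then \(v(z-\theta')\leq\lambda\) for every algebraic \(\theta'\); in particular \(\lambda>0\). Logarithmic orders of top forms are unchanged by finite extensions in characteristic \(0\), and
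\[
dx\wedge dy\wedge dz=(z-\theta)\,dx\wedge dy\wedge d\log(z-\theta).
\]
Thus \(A(v)=A(v')+\lambda\).

A polynomial of degree \(l\) in \(z\) with leading coefficient \(\phi\in\C[x,y]\) has value at most \(v'(\phi)+l\lambda\). For each \(l\), let \(V_l\subset\C[x,y]\) be a complement to the subspace where \(v'\geq N-l\lambda\). Then \(\bigoplus_lV_lz^l\) meets \(\fa_N\) trivially. Counting dimensions gives \(\vol(v)\geq\vol(v')/\lambda\). Therefore
\[
A(v)^2\vol(v)\geq\frac{(A(v')+\lambda)^2}{\lambda}\vol(v')\geq4A(v')\vol(v'),
\]
and we conclude by~\eqref{eq:plane}.
\end{proof}

\begin{lemma}\label{lem:contact}
Let \(v\) be integer valued, and let \(f_1,f_2\in\fa_e\) have no common factor, with intersection cycle \(\sum n_LL\) at \(p\). For each component \(L\), suppose we are given \(c_L>0\) and a function \(g_L\in\mathfrak m_p\), not vanishing on \(L\), such that \((L\cdot g_L)_p\leq c_L\,v(g_L)\). Then
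\(\sum n_Lc_L\geq e^2\vol(v)\).
\end{lemma}
\begin{proof}
For a quotient \(Q\) of \(\OO=\OO_{X,p}\) and \(0<s<1\), put \(P_Q(s)=\sum_N\operatorname{length}(Q/\fa_NQ)s^N\). Multiplication by \(f_i\) maps \(Q/\fa_{N-e}Q\) onto the kernel of \(Q/\fa_NQ\to Q/(f_i,\fa_N)Q\). Hence \(P_{Q/f_i}\geq(1-s^e)P_Q\). For \(Q=\OO/(f_1,f_2)\) this gives
\[
P_Q(s)\geq(1-s^e)^2P_\OO(s)\sim\frac{e^2\vol(v)}{(1-s)^2}\qquad(s\to1).
\]
On the other hand, \(Q\) has a filtration whose quotients are \(n_L\) copies of each \(\OO_{L,p}\) and finitely many copies of \(\C\). Since \(g_L^{\lceil N/v(g_L)\rceil}\in\fa_N\), we get \(\operatorname{length}(Q/\fa_NQ)\leq N\sum n_Lc_L+O(1)\). Comparing the two estimates proves the lemma.
\end{proof}

\subsection{Conics with trivial normal bundle}
We return to the valuation \(v\) of the cylinder. Let \(D_1,D_2\) be general members of the pencil in Lemma~\ref{lem:pencil}, and write
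\[
D=\tfrac1mD_1,\qquad \tfrac1{m^2}D_1\cdot D_2=\sum a_LL,\qquad\text{so that}\quad\sum a_L\deg L=12.
\]

\begin{lemma}\label{lem:conic}
Let \(C\subset X\) be a smooth conic with trivial normal bundle, and let \(\nu=\mult_CD\).
\begin{enumerate}
\item\label{part:bound} We have \(a_C\leq6-2\nu\).
\item\label{part:mult} If \(v\) is centered at a point \(p\in C\) and \(v(I_C)>v(\mathfrak m_p)\), then \(\nu>1\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(Y\to X\) be the blow-up of \(C\), with exceptional divisor \(E\simeq C\times\PP^1\).

\eqref{part:bound}: The plane spanned by \(C\) cuts out \(C\) scheme-theoretically, so \(H-E\) is nef. A curve in \(E\) of degree \(d\) over \(C\) has \((H-E)\)-degree at least \(2d\). In the normalized intersection of the strict transforms of \(D_1\) and \(D_2\), the components in \(E\) have total degree \(a_C-\nu^2\) over \(C\). Hence
\[
2(a_C-\nu^2)\leq(H-E)(H-\nu E)^2=12-4\nu-2\nu^2.
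\]

\eqref{part:mult}: Suppose that \(\nu\leq1\), and put \(\beta=v(I_C)\). Let \(x\in\mathfrak m_p\) restrict to a local parameter on \(C\); then \(v(x)=v(\mathfrak m_p)<\beta\). Let \(\ell\subset E\) be the fiber over \(p\), and let \(D_Y\) be the strict transform of \(D\). Write \(D_Y|_E=b\ell+D'\), where \(D'\) does not contain \(\ell\). The class of \(D_Y|_E\) gives \(b\leq2\) and \(D'\cdot\ell=\nu\leq1\). By inversion of adjunction, \((E,\ell+D')\) is log canonical near \(\ell\). So near \(\ell\), the function \(x\) lies in the multiplier ideal \(\calJ(E,(1-\varepsilon)D_Y|_E)\) for every small \(\varepsilon>0\).

By the restriction theorem~\cite[Theorem 9.5.1]{Lazarsfeld}, this ideal is contained in \(\calJ(Y,(1-\varepsilon)(E+D_Y))\cdot\OO_E\). Thus, at a point of the center of \(v\) on \(Y\), some function \(x'\equiv x\bmod I_E\) satisfies
\[
v(x')>(1-\varepsilon)\,v(E+D_Y)-A_Y(v).
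\]
Now \(v(E)=\beta\), \(v(D_Y)=A(v)+1-\nu\beta\) and \(A_Y(v)=A(v)-\beta\). As \(\varepsilon\to0\), the right side tends to \(1+(2-\nu)\beta>\beta\). But \(v(x')=v(x)<\beta\), a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus7}\eqref{part:center}}
Assume that the center of \(v\) is contained in no line and in no smooth conic with nontrivial normal bundle.

Suppose first that the center is a curve \(C\). Our pencil, taken with coefficient \(1/m\), is not log canonical along \(C\). So \(\mult_CD>1\), and \(a_C>4\) by Corti's inequality~\cite[Theorem 3.1]{Corti}. Hence \(\deg C\leq2\), and \(C\) is a conic with trivial normal bundle. This contradicts Lemma~\ref{lem:conic}\eqref{part:bound}.

Thus the center is a point \(p\). For any numbers \(c_L\) as in Lemma~\ref{lem:contact}, Lemmas~\ref{lem:pencil}, \ref{lem:volume} and~\ref{lem:contact} give
\begin{equation}\label{eq:key}
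\sum_{L\ni p}a_Lc_L>\frac4{w_1}+\frac4{w_2}.
\end{equation}
Put \(\rho=2w_1\) if \(w_2\leq2w_1\), and \(\rho=\min(3w_1,w_2)\) otherwise. In each case \(12/\rho\leq4/w_1+4/w_2\). If a hyperplane section of value at least \(\rho\) does not contain \(L\), then we may take \(c_L=\deg L/\rho\). So by~\eqref{eq:key}, some curve \(C\) through \(p\) lies in all hyperplane sections of value at least \(\rho\).

If \(w_2\leq2w_1\), these include all sections singular at \(p\), so \(C\) lies in the embedded tangent space at \(p\). Since \(X\) is an intersection of quadrics, it meets this space in a cone with vertex \(p\). Then \(p\) lies on a line, contrary to assumption.

So \(w_2>2w_1\). Choose coordinates with \(v(x)=w_1\) and \(v(y),v(z)\geq w_2\). The scheme \(V(x^3,y,z)\) spans a plane, since otherwise its span would be a line in \(X\). Hyperplanes containing it have value at least \(\rho\). Hence this plane cuts out \(C\), which is a smooth conic tangent to the \(x\)-axis, and \(\beta=v(I_C)\) satisfies \(\rho\leq\beta\leq w_2\). The normal bundle of \(C\) is trivial by assumption, so Lemma~\ref{lem:conic} gives \(a_C\leq4\).

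For \(L\neq C\), a hyperplane containing \(C\) allows us to take \(c_L=\deg L/\beta\). We claim that we may take \(c_C=\beta/(w_1w_2)\). If \(\beta=w_2\), use the function \(x\). If \(\beta<w_2\), write \(C\) formally as \(y=\phi(x)\), \(z=\psi(x)\), and let \(j\) be the smaller of the orders of \(\phi\) and \(\psi\). Then \(\beta=jw_1\), and one of \(y,z\) has order \(j\) on \(C\) and value at least \(w_2\). This proves the claim. Now~\eqref{eq:key} gives
\[
\frac{a_C\beta}{w_1w_2}+\frac{12-2a_C}{\beta}>\frac4{w_1}+\frac4{w_2}.
\]
This fails at \(a_C=0\) because \(\beta\geq\rho\). It fails at \(a_C=4\) because \((\beta-w_1)(w_2-\beta)\geq0\). The left side is affine in \(a_C\), so we have a contradiction. \qed

\section{Contextual results}\label{sec:context}

\subsection{Canonical singularities}
Theorem~\ref{thm:main} does not extend to canonical special fibers, even for surfaces.

\begin{example}\label{ex:canonical}
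For \(\lambda\in\C\setminus\{0,1\}\), the surface
\[
x_3^2=x_2(x_2+x_0x_1)(x_2+\lambda x_0x_1)\quad\text{in }\PP(1,1,2,3)
\]
is a del Pezzo surface with two Du Val points, and it contains no cylinder~\cite{CPW},~\cite[Example 1.2]{CPPZ}. A general sextic in \(\PP(1,1,2,3)\) is a smooth del Pezzo surface, and so is cylindrical.
\end{example}

Theorem~\ref{thm:precise} shows that crepant divisors are the only cause of this failure. If \(X_0\) is canonical, then every divisor of discrepancy at most \(0\) appears on every resolution of \(X_0\). By Lemma~\ref{lem:criterion}, every resolution of \(X_0\) is then cylindrical.

\subsection{Relation to additive group actions}
In characteristic \(0\), Kishimoto, Prokhorov and Zaidenberg showed that cylinders whose complement is the support of a divisor in a given ample \(\Q\)-class correspond to homogeneous locally nilpotent derivations of the section ring~\cite{KPZ}. When that class is ample on the whole family, for instance in a smooth Fano family of Picard rank one, one can specialize such a derivation by clearing denominators. This gives a second approach to that case of Theorem~\ref{thm:main}. It does not apply directly to an arbitrary cylinder.

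\subsection{The hypothesis on the canonical class}
The sign of \(K_{X_0}\) is used only in~\eqref{eq:antinef}, on the rational curves that break off from the curves of the cylinder. We do not know whether cylindricity specializes in every smooth projective family.

\end{document}
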